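\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Va}{\overline{V}_a}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bpf}[1][Proof]{\noindent{\sc #1} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Moderate Deviations and Exit Times of an Epidemic: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Take a stochastic epidemic model in a population of size $N$, whose
deterministic limit has a stable endemic equilibrium. Pardoux obtained a
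Moderate Deviation Principle for the fluctuations of order $N^{-\alpha}$,
$0<\alpha<1/2$, around that equilibrium, together with the logarithmic
asymptotics of the time at which the infectious proportion first drops by
$aN^{-\alpha}$. We give short proofs of both results. The first one comes from
Gronwall's Lemma, applied path by path. For the second one, a union bound over
overlapping time windows replaces the excursion decomposition of Wentzell and
Freidlin. We also correct the condition on the starting point in the second
result.

\section{Introduction}
When the pool of susceptible individuals is constantly renewed, a deterministic
epidemic model may settle at an endemic equilibrium $z^\ast$. The stochastic
model $Z^N$ in a large population of size $N$ then fluctuates around $z^\ast$,
at a typical distance $N^{-1/2}$, until a rare fluctuation removes the last
infectious individual. If the endemic proportion of infectious individuals is
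small, a fluctuation of intermediate size $N^{-\alpha}$, $0<\alpha<1/2$, may be
enough for that.

Such fluctuations were studied by Pardoux \cite{Pa}. His main results (Theorems
4.10 and 4.13, in the numbering of the arXiv version) are a Large Deviation
Principle for the paths of $N^\alpha(Z^N-z^\ast)$, and the fact that the first
coordinate of that process needs a time
$\exp\{N^{1-2\alpha}(\Va+o(1))\}$ to reach the level $-a$, where $\Va$ is the
value of a control problem. Our purpose is to prove these two results by
elementary means.

The proof in \cite{Pa} rests on an infinite dimensional G\"artner--Ellis
theorem, which requires exponential tightness and delicate exponential moment
bounds for the linearization errors. For the exit time it refers to the
Wentzell--Freidlin argument \cite{FW}, as given in section 5.7 of Dembo and
Zeitouni \cite{DZ}, with its five lemmas and its embedded chain of excursions.
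Moderate deviations of the paths of jump processes have also been obtained by
Budhiraja, Dupuis and Ganguly \cite{BDG} from a variational representation, and
by Xue \cite{X} from exponential martingales and a Girsanov theorem. The closest
work on exit times is that of Prodhomme \cite{Pr}, who also points to earlier
results of Barbour for deviations smaller than $N^{-3/8}$. He builds a long time
Gaussian coupling from the Koml\'os--Major--Tusn\'ady theorem, and applies the
Wentzell--Freidlin theorem to the Gaussian process. This gives the asymptotics
in probability of the exit time from an ellipsoid, for a nondegenerate noise.

Our versions of the two results are Theorem \ref{th:MD} and Theorem
\ref{th:WF}. Their proof consists of three observations.
\begin{enumerate}
\item When the driving noise is close to a path of bounded action, the rescaled
process is bounded by a deterministic constant. The linearization errors are
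then surely small, and no probabilistic estimate of them is needed.
\item The linearized system forgets its starting point in a fixed time $T$. An
estimate on the second half of $[0,2T]$ is therefore sharp for all starting
points in a large ball, and it can be summed over the windows
$[(n-1)T,(n+1)T]$. This bounds the exit time from below.
\item The process comes back from a distance $1$ to a distance $N^{-\alpha}$ in
$\log_2N$ halvings, each of probability at least $1/2$. This costs a factor of
order $N$, which is invisible at our scale. Repeated trials then bound the exit
time from above.
\end{enumerate}
The only large deviations result which we quote is the G\"artner--Ellis theorem
in $\R^n$, which we apply to independent Poisson variables. We use no stochastic
calculus, change of measure or coupling, the Markov property is applied at
deterministic times only, and the noise may be degenerate.

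Several ingredients are borrowed. Combining a random time change with Gronwall's
Lemma is Kurtz's method for the Law of Large Numbers and the Central Limit
Theorem, see chapter 11 of \cite{EK}. Carrying moderate deviations through
pathwise maps is a standard device in queueing theory, see Puhalskii and Whitt
\cite{PW}. Lemma \ref{le:poisson} is a case of a theorem of Mogulskii \cite{M},
which we reprove by the usual polygonal approximation. The form of the bounds in
Proposition \ref{pro:key} and the idea of repeated trials come from \cite{FW}.
Deterministic time intervals are used in \cite{Pr} to control the coupling
error. The formula for the quasi--potential of a linear system is classical, see
Zabczyk \cite{Z}.

One correction is needed. The exit time theorem is stated in \cite{Pa} for every
starting point $z$ with $z_1>-a$. In dimension two this is false, since the
linearized trajectory from $z$ may itself cross the level $-a$. We assume that
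it stays above that level, as does the theorem from \cite{DZ} invoked in
\cite{Pa}. We also spell out three hypotheses which are implicit in \cite{Pa},
and show by examples that none of them can be dropped.

Section \ref{sec:models} recalls the three motivating models, and section
\ref{sec:stoch} gives the general model and the assumptions. Section
\ref{sec:MD} contains the two theorems, followed by the value of $\Va$ in the
three models and by the examples just mentioned. The lemma on Poisson processes
is proved in the Appendix.

Throughout, $|x|=\max_i|x_i|$ for a vector, $|M|$ is the associated operator
norm of a matrix, $\|f\|=\sup_t|f(t)|$ for a path on a given time interval, and
$\|u\|_2^2=\sum_j\int u_j(t)^2dt$.

\section{The three models}\label{sec:models}
Each model is a list of jumps $h_j/N$, which occur at rates $N\beta_j(z)$ when
the state is $z$. The coordinate $z_1$ is the infectious proportion, and $z_2$,
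if present, is the susceptible proportion.

\subsection{The SIS model}
Here $h_1=1$, $\beta_1(z)=\lambda z(1-z)$ (infection) and $h_2=-1$,
$\beta_2(z)=\gamma z$ (recovery). For $\lambda>\gamma$ the endemic equilibrium
is $z^\ast=1-\gamma/\lambda$.

\subsection{The SIRS model}
Infection, recovery and loss of immunity correspond to $h_1=(1,-1)$,
$h_2=(-1,0)$ and $h_3=(0,1)$, with $\beta_1(z)=\lambda z_1z_2$,
$\beta_2(z)=\gamma z_1$ and $\beta_3(z)=\rho(1-z_1-z_2)$. For $\lambda>\gamma$,
$z^\ast=\big(\frac{\rho}{\gamma+\rho}(1-\frac\gamma\lambda),
\frac\gamma\lambda\big)$.

\subsection{The SIR model with demography}
We keep $h_1,h_2,h_3$ and $\beta_1$, add $h_4=(0,-1)$, and take
$\beta_2(z)=(\gamma+\mu)z_1$, $\beta_3(z)=\mu$, $\beta_4(z)=\mu z_2$. For
$\lambda>\gamma+\mu$,
$z^\ast=\big(\frac{\mu}{\gamma+\mu}-\frac\mu\lambda,
\frac{\gamma+\mu}{\lambda}\big)$.

\section{The stochastic model and the assumptions}\label{sec:stoch}
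Let $h_1,\dots,h_k\in\R^d$, let $\beta_1,\dots,\beta_k:\R^d\to\R_+$ be
measurable, and let $P_1,\dots,P_k$ be independent Poisson processes of rate
$1$. We consider
\begin{equation}\label{SDE}
Z^N_t=Z^N_0+\frac1N\sum_{j=1}^kh_jP_j\Big(N\int_0^t\beta_j(Z^N_s)ds\Big).
\end{equation}
For bounded rates this defines a pure jump Markov process from any starting
point in $\R^d$, see chapter 6 of \cite{EK}. We put $b=\sum_j\beta_jh_j$, and
fix $z^\ast$ with $b(z^\ast)=0$ and $z^\ast_1>0$. We always assume the
following.
\begin{itemize}
\item[$(H.1)$] Each $\beta_j$ is bounded, and continuous at $z^\ast$.
\item[$(H.2)$] $b$ is Lipschitz, and differentiable at $z^\ast$.
\end{itemize}
In the three models, both hold after modifying the rates outside a compact set.
Let $A=\nabla b(z^\ast)$, let $\Phi_t$ be the flow of the ODE $\dot y=b(y)$, and
let $\mathcal O=\{y:\ \Phi_t(y)\to z^\ast\text{ as }t\to\infty\}$. For the exit
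time we need the equilibrium to be stable, in the usual linear sense.
\begin{itemize}
\item[$(H.3)$] The eigenvalues of $A$ have negative real parts.
\end{itemize}
The last assumption serves only in part (iii) of Theorem \ref{th:WF}.
\begin{itemize}
\item[$(H.4)$] The processes $Z^N$ take their values in a fixed compact set $E$,
and $\{y\in E:\ y_1>0\}\subset\mathcal O$.
\end{itemize}

\begin{remark}
Our $(H.2)$ is weaker than that of \cite{Pa}. Continuity of the rates is not
listed there, but their Lipschitz property is used in the proof of Proposition
4.4 of that paper. $(H.3)$ is what the Wentzell--Freidlin argument requires of
the linearized ODE. $(H.4)$ combines the attraction hypothesis in section 4.1 of
\cite{Pa} with the compactness convention of its Remark 3.1. That convention
also allows one to stop the process when it leaves a large compact set, which is
the situation of part (ii) of Theorem \ref{th:WF}.
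\end{remark}

\section{Moderate deviations}\label{sec:MD}
We fix $0<\alpha<1/2$, put $a_N=N^{2\alpha-1}$, and translate the coordinates so
that the equilibrium is at the origin.

\subsection{The set--up and the basic estimate}
Let $X^{N,x}$ denote the process $N^\alpha Z^N$ started from $x\in\R^d$. The
process called $Z^{N,\alpha}_z$ in \cite{Pa} is $X^{N,x_N}$, where $x_N$ is a
rounding of $z$ which satisfies $|x_N-z|\le N^{\alpha-1}$. We shall allow any
sequence $x_N\to z$. With
\[ b_N(y)=N^\alpha b(N^{-\alpha}y),\qquad
W^N_j(t)=N^{\alpha-1}\big(P_j(Nt)-Nt\big), \]
equation \eqref{SDE} becomes
\begin{equation}\label{eq:X}
X^{N,x}_t=x+\int_0^tb_N(X^{N,x}_s)ds
+\sum_{j=1}^kh_jW^N_j\Big(\int_0^t\beta_j(N^{-\alpha}X^{N,x}_s)ds\Big).
\end{equation}
Let $H=\sum_j|h_j|$, and let $L$ be the Lipschitz constant of $b$. It is also
that of $b_N$, and $|A|\le L$. When we study $X^{N,x}$ on $[0,T]$, we regard
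$W^N$ as a path on $[0,S]$, with $S=T(1+\sup_{j,y}\beta_j(y))$. Since $W^N_j$ is
a martingale and $\E[W^N_j(S)^2]=Sa_N$, Doob's inequality gives
\begin{equation}\label{eq:W0}
\|W^N\|\to0\quad\text{in probability.}
\end{equation}
For $w:[0,S]\to\R^k$, let $J(w)=\frac12\|\dot w\|_2^2$ if $w$ is absolutely
continuous with $w(0)=0$, and $J(w)=+\infty$ otherwise. The next Lemma does not
involve the epidemic model. It is proved in the Appendix.

\begin{lemma}\label{le:poisson}
For all $\delta,\ell>0$,
\begin{equation}\label{eq:Wup}
\limsup_Na_N\log\P\Big(\inf_{J(w)\le\ell}\|W^N-w\|\ge\delta\Big)\le-\ell,
\end{equation}
and for all $\delta>0$ and all $w$ with $J(w)<\infty$,
\begin{equation}\label{eq:Wlow}
\liminf_Na_N\log\P\big(\|W^N-w\|<\delta\big)\ge-J(w).
\end{equation}
\end{lemma}

Put $\sigma_j=\sqrt{\beta_j(0)}\,h_j$. For $u\in L^2(0,T;\R^k)$, the solution of
$\dot\phi=A\phi+\sum_j\sigma_ju_j$, $\phi(0)=x$, is
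\begin{equation}\label{eq:phi}
\phi^{x,u}(t)=e^{tA}x+\sum_{j=1}^k\int_0^te^{(t-s)A}\sigma_j\,u_j(s)ds .
\end{equation}
We define, with $\inf\emptyset=+\infty$,
\[ I_{x,T}(\phi)=\inf\big\{\tfrac12\|u\|_2^2:\ \phi^{x,u}=\phi\big\},\qquad
\K_{x,T}(\ell)=\big\{\phi^{x,u}:\ \tfrac12\|u\|_2^2\le\ell\big\}. \]
The infimum is taken over a closed affine subspace of $L^2$, so it is attained
when finite, and $\K_{x,T}(\ell)=\{I_{x,T}\le\ell\}$. This set is compact for
the supnorm. Indeed, $u\mapsto\phi^{0,u}$ is a compact linear operator by
Ascoli's theorem, and closed balls of $L^2$ are weakly compact.

Both theorems will be derived from the following estimate.

\begin{proposition}\label{pro:key}
Let $T,R,\delta>0$. For all $\ell>0$,
\begin{equation}\label{eq:up}
\limsup_Na_N\log\sup_{|x|\le R}
\P\big(\dist(X^{N,x},\K_{x,T}(\ell))\ge\delta\big)\le-\ell,
\end{equation}
and for all $u\in L^2(0,T;\R^k)$,
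\begin{equation}\label{eq:low}
\liminf_Na_N\log\inf_{|x|\le R}
\P\big(\|X^{N,x}-\phi^{x,u}\|<\delta\big)\ge-\tfrac12\|u\|_2^2 .
\end{equation}
\end{proposition}

\bpf
We say that $w$ and $u$ are \emph{linked} if
\[ w_j(\beta_j(0)t)=\sqrt{\beta_j(0)}\int_0^tu_j(s)ds,\qquad
0\le t\le T,\ 1\le j\le k. \]
Each $w$ with $J(w)<\infty$ is linked to some $u$ with
$\frac12\|u\|_2^2\le J(w)$, namely
$u_j(t)=\sqrt{\beta_j(0)}\,\dot w_j(\beta_j(0)t)$, or $u_j=0$ if $\beta_j(0)=0$.
Conversely each $u$ is linked to some $w$ with $J(w)\le\frac12\|u\|_2^2$,
obtained by keeping $w_j$ constant after time $\beta_j(0)T$. In view of Lemma
\ref{le:poisson}, it is therefore enough to prove the following deterministic
fact. Given $\ell$, there exist $\kappa>0$ and $N_0$ such that, whenever
$N\ge N_0$, $|x|\le R$, $J(w)\le\ell$ and $u$ is linked to $w$,
\begin{equation}\label{eq:path}
\|W^N-w\|<\kappa\quad\Longrightarrow\quad\|X^{N,x}-\phi^{x,u}\|<\delta .
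\end{equation}

Suppose that $\|W^N-w\|<\kappa\le1$. By the Cauchy--Schwarz inequality,
$|w(t)-w(s)|\le\sqrt{2\ell|t-s|}$. In particular $\|W^N\|\le1+\sqrt{2\ell S}$.
Since $|b_N(y)|\le L|y|$, \eqref{eq:X} and Gronwall's Lemma give
\[ \|X^{N,x}\|\le M:=e^{LT}\big(R+H+H\sqrt{2\ell S}\big). \]
By $(H.1)$ and $(H.2)$,
\[ \eps_N:=\sup_{|y|\le M}\Big(|b_N(y)-Ay|
+\max_j|\beta_j(N^{-\alpha}y)-\beta_j(0)|\Big)\to0 . \]
The argument of $W^N_j$ in \eqref{eq:X} is within $T\eps_N$ of $\beta_j(0)t$.
The value of $W^N_j$ at that argument is thus within
$\kappa+\sqrt{2\ell T\eps_N}$ of $w_j(\beta_j(0)t)$. We subtract from
\eqref{eq:X} the identity
\[ \phi^{x,u}(t)=x+\int_0^tA\phi^{x,u}(s)ds+\sum_{j=1}^kh_jw_j(\beta_j(0)t), \]
and use Gronwall's Lemma once more, to obtain
\[ \|X^{N,x}-\phi^{x,u}\|\le
e^{LT}\big(T\eps_N+H\kappa+H\sqrt{2\ell T\eps_N}\big). \]
This proves \eqref{eq:path}, for any $\kappa\le1$ such that
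$e^{LT}H\kappa<\delta$.
\epf

Taking $w=0$ and $u=0$ in \eqref{eq:path} and recalling \eqref{eq:W0}, we also
see that if $x_N\to z$, then for each $T$,
\begin{equation}\label{eq:LLN}
\sup_{0\le t\le T}|X^{N,x_N}_t-e^{tA}z|\to0\quad\text{in probability.}
\end{equation}

\subsection{Moderate deviations of $Z^N$}
The space $D([0,T];\R^d)$ carries the supnorm topology.

\begin{theorem}\label{th:MD}
Under $(H.1)$ and $(H.2)$, if $x_N\to z$, then $X^{N,x_N}$ obeys a Large
Deviation Principle with speed $a_N$ and good rate function $I_{z,T}$. That is,
for every Borel set $\Gamma\subset D([0,T];\R^d)$,
\begin{align*}
-\inf_{\mathring\Gamma}I_{z,T}&\le\liminf_Na_N\log\P(X^{N,x_N}\in\Gamma)\\
&\le\limsup_Na_N\log\P(X^{N,x_N}\in\Gamma)\le-\inf_{\overline\Gamma}I_{z,T}.
\end{align*}
\end{theorem}

\bpf
We already know that the level sets are compact. By \eqref{eq:phi}, given
$\delta>0$, for $N$ large we have $\|\phi^{x_N,u}-\phi^{z,u}\|<\delta$ for all
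$u$.

If $\phi^{z,u}\in\mathring\Gamma$, then $\Gamma$ contains a ball of some radius
$2\delta$ around $\phi^{z,u}$. For $N$ large it contains the ball of radius
$\delta$ around $\phi^{x_N,u}$, and \eqref{eq:low} gives the lower bound.

If $0<\ell<\inf_{\overline\Gamma}I_{z,T}$, the compact set $\K_{z,T}(\ell)$ does
not meet $\overline\Gamma$, so their distance is at least some $2\delta>0$. For
$N$ large the distance from $\Gamma$ to $\K_{x_N,T}(\ell)$ is at least $\delta$,
and \eqref{eq:up} gives the upper bound.
\epf

\begin{remark}
Let us check that $I_{z,T}$ is the rate function of \cite{Pa}. The latter is
$\Lambda^\ast(\phi-z-A\int_0^\cdot\phi)$, where $\Lambda^\ast$ is infinite at
discontinuous paths, and is on $C([0,T];\R^d)$ the Fenchel--Legendre transform
of the following function of an $\R^d$--valued measure $\nu$:
\begin{align*}
\Lambda(\nu)&=\frac12\sum_j\iint_{[0,T]^2}(s\wedge t)\,
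\langle\sigma_j,\nu\rangle(ds)\langle\sigma_j,\nu\rangle(dt)\\
&=\frac12\sum_j\int_0^T\langle\sigma_j,\nu([r,T])\rangle^2dr .
\end{align*}
On the other hand $I_{z,T}(\phi)=\Psi(\phi-z-A\int_0^\cdot\phi)$, where $\Psi$
is the function $I_{0,T}$ in the case $A=0$. This $\Psi$ is convex with compact
level sets, and by Fubini's theorem
\[ \sup_\psi\{\nu(\psi)-\Psi(\psi)\}
=\sup_u\sum_j\int_0^T\Big(\langle\sigma_j,\nu([r,T])\rangle u_j(r)
-\frac{u_j(r)^2}2\Big)dr=\Lambda(\nu). \]
A proper convex lower semicontinuous function equals its biconjugate (Lemma
4.5.8 in \cite{DZ}), so $\Psi=\Lambda^\ast$.
\end{remark}

\subsection{The Wentzell--Freidlin estimate of the exit time}
We now assume $(H.3)$, so that $|e^{tA}|$ decays exponentially. By Lyapunov's
theorem on linearized stability (Corollary 3.27 in \cite{T}), there exist
$r,c,C>0$ such that
\begin{equation}\label{eq:lyap}
|\Phi_t(y)|\le Ce^{-ct}|y|\quad\text{for }|y|\le r,\ t\ge0 .
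\end{equation}
In particular $\mathcal O$ is a neighbourhood of $0$. For $a>0$, we define as in
\cite{Pa}
\[ \Va=\inf\{I_{0,T}(\phi):\ T>0,\ \phi_1(T)=-a\}. \]
This is easily computed. Let
\[ v_i(t)=\sum_{j=1}^k\int_0^t(e^{sA}\sigma_j)_i^2\,ds,\qquad
v_i=v_i(\infty)<\infty . \]
By \eqref{eq:phi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\phi^{x,u}_i(t)-(e^{tA}x)_i|\le\sqrt{2\ell v_i(t)}
\quad\text{whenever }\tfrac12\|u\|_2^2\le\ell .
\end{equation}
For given $T$ and $\ell$, a suitable multiple $u$ of
$s\mapsto\big((e^{(T-s)A}\sigma_j)_1\big)_{1\le j\le k}$ achieves equality:
\begin{equation}\label{eq:opt}
\tfrac12\|u\|_2^2\le\ell\quad\text{and}\quad
\phi^{x,u}_1(T)=(e^{TA}x)_1-\sqrt{2\ell v_1(T)}\ \text{ for all }x .
\end{equation}
Hence the least cost of going from $0$ to the level $-a$ in time $T$ is
$a^2/(2v_1(T))$, and
\begin{equation}\label{eq:Va}
\Va=\frac{a^2}{2v_1}\in(0,+\infty].
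\end{equation}
Here is the main theorem.

\begin{theorem}\label{th:WF}
Assume $(H.1)$, $(H.2)$ and $(H.3)$. Let $a>0$ and $x_N\to z$, where
\begin{equation}\label{eq:start}
(e^{tA}z)_1>-a\quad\text{for all }t\ge0
\end{equation}
(for $d=1$ this just means $z>-a$). Let $T^N_a$ be the first time at which the
first coordinate of $X^{N,x_N}$ is less than or equal to $-a$.
\begin{itemize}
\item[(i)] $a_N\log T^N_a\to\Va$ in probability. When $\Va<\infty$, this says
that for every $\eta>0$,
\[ \lim_N\P\Big(e^{(\Va-\eta)/a_N}<T^N_a<e^{(\Va+\eta)/a_N}\Big)=1 . \]
\item[(ii)] If $K\subset\mathcal O$ is a compact neighbourhood of $0$ and
$\tau^N_K$ is the exit time of $Z^N$ from $K$, then
$a_N\log\E(T^N_a\wedge\tau^N_K)\to\Va$.
\item[(iii)] If $(H.4)$ holds, then $a_N\log\E(T^N_a)\to\Va$.
\end{itemize}
\end{theorem}

The Theorem will follow from two Propositions. The first one confines the
process for a long time, and the second one forces it to leave.

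\begin{proposition}\label{pro:stay}
Let $\ell,\delta,R>0$ and
$B=\{y:\ |y_i|\le\sqrt{2\ell v_i}+3\delta,\ 1\le i\le d\}$. There exists $T$
such that, as $N\to\infty$,
\[ \sup_{|x|\le R}\P\big(X^{N,x}_t\notin B
\text{ for some }t\in[T,e^{\ell/a_N}]\big)\to0 . \]
\end{proposition}

\begin{proposition}\label{pro:leave}
Let $K\subset\mathcal O$ be compact, and let $\theta^{N,x}$ be the first time
$t\ge0$ at which $(X^{N,x}_t)_1\le-a$ or $X^{N,x}_t\notin N^\alpha K$. Then
\[ \limsup_Na_N\log\sup_{x\in\R^d}\E(\theta^{N,x})\le\Va . \]
\end{proposition}

We first deduce the Theorem, and then prove the Propositions.
\medskip

\bpf[Proof of Theorem \ref{th:WF}]
Fix $K$ as in (ii), and $\ell>0$. We use Proposition \ref{pro:stay}, with
$R\ge\sup_N|x_N|$, after its time $T$, and \eqref{eq:LLN} before that time. With
probability tending to $1$, the process $X^{N,x_N}$ stays in a fixed bounded set
up to time $e^{\ell/a_N}$. That set is contained in $N^\alpha K$ for $N$ large,
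so
\begin{equation}\label{eq:tauK}
\P(\tau^N_K\ge e^{\ell/a_N})\to1\quad\text{for every }\ell>0 .
\end{equation}
If $\ell<\Va$, then by \eqref{eq:Va} we may take $\delta$ such that
$\sqrt{2\ell v_1}+3\delta<a$, which gives $B\subset\{y_1>-a\}$. The same two
facts and \eqref{eq:start} now yield
\begin{equation}\label{eq:Tlow}
\P(T^N_a\ge e^{\ell/a_N})\to1\quad\text{for every }0<\ell<\Va .
\end{equation}
From \eqref{eq:tauK} and \eqref{eq:Tlow},
$\liminf_Na_N\log\E(T^N_a\wedge\tau^N_K)\ge\Va$. Since
$T^N_a\wedge\tau^N_K=\theta^{N,x_N}$, Proposition \ref{pro:leave} completes the
proof of (ii).

For $\ell>\Va$, Markov's inequality, (ii) and \eqref{eq:tauK} give
\[ \P(T^N_a\ge e^{\ell/a_N})\le e^{-\ell/a_N}\E(T^N_a\wedge\tau^N_K)
+\P(\tau^N_K<e^{\ell/a_N})\to0 . \]
Together with \eqref{eq:Tlow}, this is (i).

Under $(H.4)$, take for $K$ the union of a small closed ball around the
equilibrium and of the set which reads $\{y\in E:\ y_1\ge z^\ast_1/2\}$ in the
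original coordinates. Once $aN^{-\alpha}\le z^\ast_1/2$ we have
$T^N_a\le\tau^N_K$, so (iii) follows from (ii).
\epf

\bpf[Proof of Proposition \ref{pro:stay}]
Increase $R$ so that $B\subset\{|y|\le R\}$. Choose $T\ge1$ such that
$|e^{tA}|R\le\delta$ for all $t\ge T$, and $\ell'>\ell$ such that
$\sqrt{2\ell'v_i}\le\sqrt{2\ell v_i}+\delta$ for all $i$. By \eqref{eq:CS}, if
$|x|\le R$, every path within distance $\delta$ of $\K_{x,2T}(\ell')$ lies in
$B$ during $[T,2T]$. So \eqref{eq:up} shows that
\[ q_N:=\sup_{|x|\le R}\P\big(X^{N,x}_t\notin B\text{ for some }t\in[T,2T]\big)\]
satisfies $\limsup_Na_N\log q_N\le-\ell'$.

Let $|x|\le R$. Call an integer $n\ge1$ \emph{bad} if $X^{N,x}_t\notin B$ for
some $t\in[nT,(n+1)T]$. If $n$ is the smallest bad integer, then
$|X^{N,x}_{(n-1)T}|\le R$, either because $n=1$ or because $n-1$ is not bad. By
the Markov property at time $(n-1)T$, the probability that $n$ is the smallest
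bad integer is at most $q_N$. Summing over $n\le e^{\ell/a_N}$, we bound the
probability in the statement by $e^{\ell/a_N}q_N$, which tends to $0$.
\epf

\bpf[Proof of Proposition \ref{pro:leave}]
We may assume that $\Va<\infty$. Let $\ell>\Va$, so that $\sqrt{2\ell v_1}>a$.
The open sets $\{y:|\Phi_t(y)|<r\}$, $t\ge0$, cover $K$. By compactness those
with $t\le t_0$ already do, for some $t_0$. Then \eqref{eq:lyap} gives
$|\Phi_T(y)|\le Ce^{-c(T-t_0)}e^{Lt_0}|y|$ for $y\in K$ and $T\ge t_0$. We can
therefore fix $T$ so large that
\[ |\Phi_T(y)|\le|y|/2\ \text{ on }K,\qquad
\delta:=\sqrt{2\ell v_1(T)}-3|e^{TA}|-a>0 . \]
For $n\ge0$, put
\[ p^N_n=\inf\big\{\P(\theta^{N,x}\le(n+1)T):\ |x|\le2+2^n\big\}. \]

\noindent{\sc Step 1: Starting near the equilibrium.}
With $u$ as in \eqref{eq:opt}, $\phi^{x,u}_1(T)\le-a-\delta$ for all $|x|\le3$.
Hence $\liminf_Na_N\log p^N_0\ge-\ell$, by \eqref{eq:low}.

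\smallskip\noindent{\sc Step 2: Halving the distance.}
The function $t\mapsto N^\alpha\Phi_t(N^{-\alpha}x)$ solves \eqref{eq:X} with
$W^N$ replaced by $0$. By Gronwall's Lemma, for every $x\in N^\alpha K$,
\[ |X^{N,x}_T|\le N^\alpha|\Phi_T(N^{-\alpha}x)|+e^{LT}H\|W^N\|
\le|x|/2+e^{LT}H\|W^N\| . \]
By \eqref{eq:W0}, for $N$ large the last term is at most $1$ with probability at
least $1/2$. On that event, $|x|\le2+2^{n+1}$ implies $|X^{N,x}_T|\le2+2^n$. For
$x\notin N^\alpha K$ we have $\theta^{N,x}=0$. The Markov property at time $T$
thus gives $p^N_{n+1}\ge p^N_n/2$ for all $n\ge0$.

\smallskip\noindent{\sc Step 3: Repeated trials.}
Take $n=\lceil\log_2N\rceil$. For $N$ large, $N^\alpha K\subset\{|x|\le2^n\}$,
so that
\[ \P(\theta^{N,x}\le(n+1)T)\ge p^N_n\ge\frac{p^N_0}{2N}
\quad\text{for all }x\in\R^d . \]
By the Markov property, $\P(\theta^{N,x}>m(n+1)T)\le(1-p^N_0/(2N))^m$ for all
$m\ge0$. Consequently $\E(\theta^{N,x})\le2N(n+1)T/p^N_0$. Since
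$a_N\log N\to0$, Step 1 shows that the $\limsup$ in the statement is at most
$\ell$. We conclude by letting $\ell$ decrease to $\Va$.
\epf

\subsection{The value of $\Va$ in the three models}
We return to the original coordinates. Let
$Q=\sum_j\beta_j(z^\ast)h_jh_j^\top$. Then $v_1=\Sigma_{11}$, where
$\Sigma=\int_0^\infty e^{sA}Qe^{sA^\top}ds$ solves the linear equation
$A\Sigma+\Sigma A^\top+Q=0$.

In the SIS model, $A=-(\lambda-\gamma)$ and $Q=2\gamma(\lambda-\gamma)/\lambda$.
Hence $\Va=\lambda a^2/(2\gamma)$, the value found in \cite{Pa} by Pontryagin's
maximum principle. In the two other models,
\[ A=\begin{pmatrix}0&p\\-q&-r\end{pmatrix},\qquad
Q=\begin{pmatrix}2m&-m\\-m&2m'\end{pmatrix},\qquad p=\lambda z^\ast_1 . \]
For the SIRS model, $q=\gamma+\rho$, $r=p+\rho$ and $m=m'=\gamma z^\ast_1$. For
the SIR model with demography, $q=\gamma+\mu$, $r=p+\mu$,
$m=(\gamma+\mu)z^\ast_1$ and $m'=\mu$. The trace of $A$ is negative and its
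determinant is positive, so $(H.3)$ holds. Solving for $\Sigma$ gives
\[ \Va=\frac{a^2}{2}\,\frac{pqr}{m(pq+r^2-pr)+m'p^2}\,. \]

\subsection{The role of the assumptions}
Nothing here is used in the proofs. We show that the conditions which we have
made explicit cannot be omitted from the statements in \cite{Pa}.

\subsubsection{The starting point}
Suppose that $(e^{t_1A}z)_1<-a$ for some $t_1>0$. The closed set
$\{\phi_1(t_1)\ge-a\}$ does not contain the only zero of $I_{z,t_1}$. By Theorem
\ref{th:MD}, $\P(T^N_a>t_1)\le e^{-c/a_N}$ for some $c>0$ and $N$ large, so (i)
fails. If $\Va<\infty$, then (ii) and (iii) fail as well, by Proposition
\ref{pro:leave} and the bound
\[ \E(\theta^{N,x_N})\le t_1+\P(T^N_a>t_1)\sup_x\E(\theta^{N,x}). \]
In the two planar models $A_{12}>0$, so this happens for $z=(0,-\zeta)$ with
$\zeta$ large, although $z_1=0>-a$. Thus the convex set defined by
\eqref{eq:start} is the exact range of validity of Theorem \ref{th:WF}, up to
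its boundary, about which we make no claim.

\subsubsection{Continuity of the rates}
In the SIS model with $z^\ast$ irrational, add $1$ to both $\beta_1$ and
$\beta_2$ at the single point $z^\ast$. This changes neither $b$ nor the
process, which takes rational values. It does change $I_{z,T}$ and $\Va$.

\subsubsection{Linear stability}
Take $d=2$, with the equilibrium at the origin. Let $y_1$ jump by $1/N$ at rate
$N$, and by $-1/N$ at rate $N(1+\tanh(y_1-y_2))$. Let $y_2$ jump by $1/N$
towards $0$ at rate $N\exp(-e^{1/|y_2|})$. The rates are smooth, the origin is
globally asymptotically stable for the ODE, and $\Va=a^2/2$, but $A$ is
singular. Start from $x_N=(1,1)$. For every $\ell$, with probability tending to
$1$, the second coordinate does not move before time $e^{\ell/a_N}$. Until it
moves, $y_1-y_2$ is a one dimensional model to which Theorem \ref{th:WF}
applies, with $a+1$ in place of $a$. Hence
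$a_N\log T^N_a\to(a+1)^2/2\ne\Va$ in probability.

\subsubsection{Compactness, for the mean}
Take $d=1$, with the equilibrium at the origin, $h_1=1$, $h_2=-1$, $\beta_1=1$
and $\beta_2(y)=1+ye^{-y^2}$. The rates are smooth, $(H.1)$, $(H.2)$ and $(H.3)$
hold, and $\mathcal O=\R$. The mean time which this birth and death process
needs to go from $y$ to $y-1/N$ is
\[ \frac1N\sum_{m\ge0}\ \prod_{n=0}^m\frac1{\beta_2(y+n/N)}=+\infty, \]
since the products converge to a positive limit. So $\E(T^N_a)=+\infty$ whenever
$x_N>-a$.

\section{Appendix}
It remains to prove Lemma \ref{le:poisson}. We use the following case of the
finite dimensional G\"artner--Ellis theorem (Theorem 2.3.6 in \cite{DZ}). If
$c>0$ and the random vectors $\xi_N\in\R^n$ satisfy
$a_N\log\E\exp\{\langle\theta,\xi_N\rangle/a_N\}\to\frac c2\sum_i\theta_i^2$ for
all $\theta\in\R^n$, then they obey a Large Deviation Principle with speed $a_N$
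and rate function $\xi\mapsto\frac1{2c}\sum_i\xi_i^2$.
\medskip

\bpf[Proof of Lemma \ref{le:poisson}]
Let $c=S/m$ for an integer $m\ge1$, and let $\pi w$ denote the linear
interpolation of a path $w$ between the multiples of $c$. For $\theta\in\R$,
\begin{equation}\label{eq:mgf}
a_N\log\E\,e^{\theta W^N_j(c)/a_N}
=cN^{2\alpha}\big(e^{\theta N^{-\alpha}}-1-\theta N^{-\alpha}\big)
\to\frac{c\theta^2}2 .
\end{equation}
The polygon $\pi W^N$ is determined by its $km$ increments, which are
independent copies of $W^N_1(c)$. For a polygon which starts from $0$ and has
increments $\xi_i$, we have $J=\frac1{2c}\sum_i\xi_i^2$. Hence $\pi W^N$ obeys a
Large Deviation Principle with rate function $J$, in the finite dimensional
space of those polygons.

If $\|W^N-\pi W^N\|\ge\delta$, then
$\sup_{t\le c}|W^N_j(ic+t)-W^N_j(ic)|\ge\delta/2$ for one of the $km$ pairs
$(i,j)$. Doob's inequality for the submartingales $e^{\pm\theta W^N_j/a_N}$,
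with $\theta=\delta/(2c)$, and \eqref{eq:mgf} give
\begin{equation}\label{eq:osc}
\limsup_Na_N\log\P(\|W^N-\pi W^N\|\ge\delta)
\le-\frac{\theta\delta}2+\frac{c\theta^2}2=-\frac{m\delta^2}{8S}\,.
\end{equation}

The event in \eqref{eq:Wup} implies that $J(\pi W^N)\ge\ell$ or
$\|W^N-\pi W^N\|\ge\delta$. Choosing $m$ with $m\delta^2/(8S)\ge\ell$, we obtain
\eqref{eq:Wup}.

For \eqref{eq:Wlow}, choose $m$ such that $\|w-\pi w\|<\delta$ and
$m\delta^2/(8S)>J(w)$. Then
\[ \P(\|W^N-w\|<3\delta)\ge\P(\|\pi W^N-\pi w\|<\delta)
-\P(\|W^N-\pi W^N\|\ge\delta). \]
The first term on the right is at least $\exp\{-(J(\pi w)+o(1))/a_N\}$, and
$J(\pi w)\le J(w)$ by the Cauchy--Schwarz inequality. By \eqref{eq:osc} the
second term is negligible in comparison. As $\delta$ is arbitrary,
\eqref{eq:Wlow} follows.
\epf

\end{document}
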